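# Freeness of infinite-dimensional quasi-Hopf algebras over finite-dimensional subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schauenburg proved that a finite-dimensional quasi-Hopf algebra $H$ is free over every quasi-Hopf subalgebra $K$, even when the associator of $K$ is unrelated to that of $H$. We remove the finiteness of $H$. If $K$ is finite-dimensional, it suffices that an integral of $K$ acts nontrivially on one finite-dimensional $H$-module. In particular, the theorem holds for all residually finite-dimensional $H$. We also treat coideal subalgebras and stably finite quotients. For ordinary Hopf algebras we obtain a common generalization of the freeness theorems of Nichols–Richmond and Skryabin, and we show that its hypothesis is optimal.

## 1. Introduction

We work over an arbitrary field $k$. As in [Dr, Sc], all antipodes are bijective unless stated otherwise. Throughout, $(H,\Delta,\varepsilon,\phi,S,\alpha,\beta)$ is a quasi-Hopf algebra of arbitrary dimension. We consider two kinds of subalgebras $K\subset H$.

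**Type I.** $\Delta(K)\subset K\otimes K$, and $(K,\Delta,\varepsilon)$ is a quasi-Hopf algebra for some associator $\Phi\in K^{\otimes3}$ and some antipode. No relation to $\phi$ or $S$ is assumed. This is the setting of [Sc, Theorem 3.2].

**Type II.** $\Delta(K)\subset K\otimes H$, and $\Delta$ makes $K$ a right $H$-comodule algebra in the sense of [HN]. That is, there is a unit $\Phi\in K\otimes H\otimes H$ such that
$$(\mathrm{id}\otimes\Delta)\Delta(a)\,\Phi=\Phi\,(\Delta\otimes\mathrm{id})\Delta(a)\qquad(a\in K),\tag{1}$$
$$(1\otimes\phi)\,(\mathrm{id}\otimes\Delta\otimes\mathrm{id})(\Phi)\,(\Phi\otimes1)=(\mathrm{id}\otimes\mathrm{id}\otimes\Delta)(\Phi)\,(\Delta\otimes\mathrm{id}\otimes\mathrm{id})(\Phi),\tag{2}$$
and applying $\varepsilon$ to the second or third leg of $\Phi$ gives $1\otimes 1$.

Equation (1) holds for both types. A quasi-Hopf subalgebra with $\phi\in K^{\otimes3}$ is of both types. Every right coideal subalgebra of an ordinary Hopf algebra is of type II.

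An algebra $R$ is *stably finite* (or weakly finite) if $XY=1$ implies $YX=1$ for square matrices over $R$. It is *residually finite-dimensional* if its finite-dimensional representations separate its elements.

### Previous results

* Nichols and Zoeller [NZ] proved that finite-dimensional Hopf algebras are free over Hopf subalgebras. Schauenburg [Sc] extended this to finite-dimensional quasi-Hopf algebras and subalgebras of type I.
* Etingof and Ostrik [EO] generalized Schauenburg's theorem to surjective quasi-tensor functors. Coulembier, Stroiński and Zorman [CSZ] proved that simple algebra objects are exact. Both results concern *finite* tensor categories.
* An ordinary Hopf algebra of any dimension is free over a finite-dimensional Hopf subalgebra that is semisimple (Nichols–Richmond [NR]) or normal (Schneider [Sn]).
* Skryabin [Sk1, Theorem 6.1] proved that a stably finite Hopf algebra is free over its finite-dimensional right coideal subalgebras, and that these are Frobenius. Henker [He] proved a quasi-Hopf version for right coideal subalgebras.
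* Some hypothesis is necessary: every nonsemisimple finite-dimensional Hopf algebra embeds in a Hopf algebra that is not flat over it (Skryabin [Sk2]).

### Results

For an algebra homomorphism $\pi:H\to R$, define $\pi_n:H\to R^{\otimes n}$ by $\pi_0=\varepsilon$ and $\pi_{n+1}=(\pi_n\otimes\pi)\Delta$. Thus $\pi_1=\pi$. The left and right socles of a finite-dimensional self-injective algebra $K$ coincide, and we denote them by $\operatorname{soc}K$.

**Theorem 1.** *Let $K\subset H$ be a finite-dimensional subalgebra of type I or II. Let $\pi:H\to R$ be an algebra homomorphism to a nonzero stably finite algebra.*

1. *If $\pi$ is injective on $K$, then $K$ is Frobenius.*
2. *Suppose that $K$ is self-injective and $\pi_n(\operatorname{soc}K)\neq0$ for some $n\ge0$. (Both conditions hold if $\pi$ is injective on $K$.) Then $H$ is free as a left and as a right $K$-module in each of the following cases:*
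   * (a) *$R$ is finite-dimensional;*
   * (b) *$\phi^{\pm1}\in L\otimes H\otimes H$ for some finite-dimensional subalgebra $L$ with $\Delta(L)\subset L\otimes H$;*
   * (c) *$K$ is of type II.*

A finite-dimensional $K$ of type I is always Frobenius, as one sees by applying part 1 with $H=R=K$. Its integrals lie in its socle. So case (a) gives the statement in the abstract.

**Corollary 2.** *Let $K\subset H$ be a finite-dimensional subalgebra. Then $H$ is free over $K$ on both sides in each of the following cases.*

1. *$H$ is residually finite-dimensional and $K$ is of type I or II.*
2. *$H$ is stably finite and $K$ is of type II.*
3. *$H$ is arbitrary and $K$ is semisimple of type I or II.*
4. *$H$ is residually finite-dimensional, and $K$ has a quasi-Hopf structure with counit $\varepsilon|_K$ whose comultiplication is conjugate to $\Delta|_K$ by a unit of $H\otimes H$.*

The hypothesis on the socle cannot be weakened, even for ordinary Hopf algebras.

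**Theorem 3.** *Let $K$ be a finite-dimensional Hopf algebra with a nonzero right integral $t$. Let $\sigma:K\to R$ be an algebra homomorphism to a nonzero stably finite algebra. The following are equivalent.*

1. *$\sigma_n(t)\ne0$ for some $n\geq0$.*
2. *Whenever $K$ is a Hopf subalgebra of a Hopf algebra $H$ and $\sigma$ extends to an algebra homomorphism $H\to R$, the algebra $H$ is free over $K$ on both sides.*
3. *Every such $H$ is flat as a left $K$-module.*

### What is new

The main new result is Theorem 1(2a) for type I. It extends Schauenburg's theorem, in its full generality, to infinite dimension. Skryabin's method rests on writing $H$ as a union of finite-dimensional Hopf modules. Type I provides no category of Hopf modules, and a residually finite-dimensional quasi-Hopf algebra need not even be a union of finite-dimensional right coideals (Example 11).

We replace local finiteness by two estimates. High tensor powers are exponentially close to free modules (Section 4). A failure of flatness would keep them a fixed distance from free modules (Section 6).

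The second new point is that $\pi$ need not be injective on $K$. For Hopf algebras, $\pi=\mathrm{id}$ gives Skryabin's freeness theorem and $\pi=\varepsilon$ gives that of Nichols and Richmond. Theorem 3 determines exactly which homomorphisms force freeness. Corollary 2(4) also appears to be new for ordinary Hopf algebras.

I have not been able to consult the full text of [He], and I claim no novelty for the case where $K$ is of type II and $H$ itself is stably finite. I do not know whether Corollary 2(2) holds for type I without condition (b).

## 2. Galois maps

Modules are left modules unless stated otherwise, and $\dim$ means dimension over $k$. Put $K^+=K\cap\ker\varepsilon$. For a $K$-module $M$ and an $H$-module $X$, the space $M\otimes X$ is a $K$-module through $\Delta$. By (1), the action of $\Phi$ gives $K$-module isomorphisms
$$(M\otimes X)\otimes X'\cong M\otimes(X\otimes X').\tag{3}$$

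The algebras $H^{\mathrm{op}}$ and $H^{\mathrm{cop}}$ are quasi-Hopf, and $K^{\mathrm{op}}\subset H^{\mathrm{op}}$ has the same type as $K\subset H$, with $\Phi^{-1}$ in place of $\Phi$. All hypotheses of Theorem 1 pass to opposite algebras. It therefore suffices to prove freeness on the left.

We also use twisting [Dr]. Let $F\in H\otimes H$ be a unit with $(\varepsilon\otimes\mathrm{id})F=(\mathrm{id}\otimes\varepsilon)F=1$. Then the algebra $H$ carries a quasi-Hopf structure $H_F$ with
$$\Delta_F=F\Delta(\cdot)F^{-1},\qquad \phi_F=(1\otimes F)\,(\mathrm{id}\otimes\Delta)(F)\,\phi\,(\Delta\otimes\mathrm{id})(F^{-1})\,(F^{-1}\otimes1).$$

**Lemma 4.** *Let $K\subset H$ be of type I or II, of any dimension. There are $p,q\in K\otimes H$ such that*
$$\gamma(a\otimes h)=\Delta(a)\,p\,(1\otimes h),\qquad \eta(a\otimes h)=(1\otimes h)\,q\,\Delta(a)$$
*are bijections of $K\otimes H$.*

*Proof.* Suppose first that $K$ is of type II. Suppressing summation signs, write $\Phi=X^1\otimes X^2\otimes X^3$, $\Phi^{-1}=x^1\otimes x^2\otimes x^3$ and $\Delta(a)=a_1\otimes a_2$. Put
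$$p=x^1\otimes x^2\beta S(x^3),\qquad q=X^1\otimes S^{-1}(\alpha X^3)X^2.\tag{4}$$
By [HN, Lemma 9.1],
$$\Delta(a_1)p(1\otimes S(a_2))=p(a\otimes1),\qquad \Delta(q^1)p(1\otimes S(q^2))=1\otimes1,$$
$$(1\otimes S^{-1}(a_2))q\Delta(a_1)=(a\otimes1)q,\qquad (1\otimes S^{-1}(p^2))q\Delta(p^1)=1\otimes1.$$
Hence
$$\Delta(q^1a_1)\,p\,(1\otimes S(q^2a_2))=a\otimes1,\qquad (1\otimes S^{-1}(a_2p^2))\,q\,\Delta(a_1p^1)=a\otimes1.$$
These two equations say that
$$a\otimes h\mapsto q^1a_1\otimes S(q^2a_2)h\qquad\text{and}\qquad a\otimes h\mapsto a_1p^1\otimes hS^{-1}(a_2p^2)$$
are right inverses of $\gamma$ and $\eta$. Applying $\mathrm{id}\otimes S$ to the second equation and $\mathrm{id}\otimes S^{-1}$ to the first shows that they are also left inverses.

If $K$ is of type I, apply this to the quasi-Hopf algebra $K$ as a subalgebra of itself. We get bijections $\gamma,\eta$ of $K\otimes K$ that are right, respectively left, $K$-linear in the second factor. Now extend scalars from $K$ to $H$ in that factor. ∎

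Tensoring $\gamma$ over $H$ with an $H$-module $X$ gives a bijection
$$\gamma_X:K\otimes X\to K\otimes X,\qquad a\otimes x\mapsto\Delta(a)p(1\otimes x).\tag{5}$$
It takes the $K$-action on the first factor to the diagonal action. In particular, $K\otimes X$ is a free $K$-module. All of this applies to $K=H$, with $\Phi=\phi$. In that case we write $p_H$, $\gamma^H$ and $\gamma^H_X$.

## 3. Invariant modules

This section adapts Skryabin's argument with ideals of relations [Sk1, §§2–3] to a setting with no coassociativity.

Let $R\neq0$ be stably finite. A surjection between free $R$-modules of the same finite rank is then bijective. Consequently:

**(SF)** If $U\subset U'$ are direct summands of an $R$-module, both free of the same finite rank, then $U=U'$.

A *Galois pair* $(A,\rho)$ consists of a nonzero finite-dimensional algebra $A$ and an algebra homomorphism $\rho:A\to A\otimes R$ such that, for some $p,q\in A\otimes R$, the maps
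$$\gamma(a\otimes r)=\rho(a)p(1\otimes r),\qquad\eta(a\otimes r)=(1\otimes r)q\rho(a)$$
are bijections of $A\otimes R$.

For an $A$-module $M$, let $G(M)$ be $M\otimes R$ with $A$ acting through $\rho$. Let $J(M)$ be $M\otimes R$ with $A$ acting on the first factor only. Both are $A$-$R$-bimodules, and $G$ and $J$ are exact functors.

Call $M$ *invariant* if it is finite-dimensional and $G(M)\cong J(M)$ as bimodules. Call a two-sided ideal $I$ *stable* if $\rho(I)\subset I\otimes R$. Sums and products of stable ideals are stable.

**Lemma 5.** *Let $(A,\rho)$ be a Galois pair.*

1. *The modules $A$ and $A^*=\operatorname{Hom}_k(A,k)$ are invariant.*
2. *An ideal $I$ is stable if and only if $G(I)\subset I\,G(A)$. In that case $I\,G(M)=G(IM)$ for every $M$.*
3. *If $I$ is stable and $W$ is invariant, then $IW$ and $W/IW$ are invariant.*
4. *If $I\ne A$ is stable, then $A/I$ with the induced homomorphism is a Galois pair.*

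*Proof.* (1) The map $\gamma$ is an isomorphism $J(A)\to G(A)$. The map $\eta$ is an isomorphism of $R$-$A$-bimodules, where $A$ acts from the right on the first factor of the source, and through $\rho$ on the target. Apply $\operatorname{Hom}_R(-,R)$, using the pairing $\langle a\otimes r,\xi\otimes s\rangle=\xi(a)rs$. The dual of the source is $J(A^*)$, and the dual of the target is $G(A^*)$.

(2) Both $G(I)=I\otimes R$ and $I\,G(A)=\gamma(I\otimes R)$ are free $R$-direct summands of $G(A)$ of rank $\dim I$. By (SF), either inclusion between them implies equality. Since $I\,G(A)=\rho(I)(A\otimes R)$, the inclusion $I\,G(A)\subset G(I)$ is equivalent to stability. The last assertion follows by writing $M$ as a quotient of a free module.

(3) An isomorphism $J(W)\to G(W)$ maps $J(IW)=I\,J(W)$ onto $I\,G(W)=G(IW)$.

(4) The maps induced by $\gamma$ and $\eta$ are surjective endomorphisms of the free right, respectively left, $R$-module $(A/I)\otimes R$. Hence they are bijective. ∎

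Put $\ell=\dim A$. For a finite-dimensional $A$-module $M$, define
$$g(M)=\max_{E\text{ simple}}\frac{\dim\operatorname{Hom}_A(M,E)}{\dim E},\qquad \delta(M)=g(M)-\frac{\dim M}{\ell}.$$
Choose $m\geq1$ such that $r=m\,g(M)$ is an integer. Comparing multiplicities modulo the radical and using Nakayama's lemma, we get an exact sequence
$$0\to\Omega\to A^r\to M^m\to0,\qquad \dim\Omega=m\ell\,\delta(M).\tag{6}$$
Thus $\delta(M)\geq0$ measures how far $M$ is from having a free direct power.

**Proposition 6.** *Let $(A,\rho)$ be a Galois pair. Suppose that some algebra homomorphism $\varepsilon:A\to k$ vanishes on no nonzero stable ideal. Then $0$ and $A$ are the only stable ideals, every invariant module is free, and $A$ is Frobenius.*

*Proof.* Let $M\neq0$ be invariant, and choose a sequence (6). Let
$$I_M=\sum_{f\in\operatorname{Hom}_A(A^r,A)}f(\Omega)$$
be the ideal generated by the coordinates of the elements of $\Omega$.

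*The ideal $I_M$ annihilates a simple quotient of $M$.* Let $E$ attain the maximum in $g(M)$. The injection $\operatorname{Hom}_A(M^m,E)\to\operatorname{Hom}_A(A^r,E)$ is then bijective by dimension. So every homomorphism $A^r\to E$ kills $\Omega$, which means that $I_ME=0$.

*The ideal $I=I_M$ is stable.* Since $\Omega\subset IA^r$, we have $M^m/IM^m\cong(A/I)^r$. Since $A$ and $M$ are invariant, the map
$$G(A^r)/I\,G(A^r)\longrightarrow G(M^m)/I\,G(M^m)$$
is a surjection between free $R$-modules of rank $r\dim(A/I)$. It is therefore injective, so $G(\Omega)\subset I\,G(A^r)$. Applying $G(f)$ for all $f:A^r\to A$ gives $G(I)\subset I\,G(A)$. By Lemma 5(2), $I$ is stable.

Now let $I_0$ be a nonzero stable ideal of least dimension. For every nonzero stable ideal $I$ we have $\varepsilon(II_0)\neq0$, and hence
$$II_0=I_0.\tag{7}$$
The module $M=I_0$ is invariant by Lemma 5. Since $I_M$ kills a simple quotient of $I_0$, equation (7) forces $I_M=0$. So a direct sum of copies of $I_0$ is free and nonzero. Equation (7) then gives $I=A$ for every nonzero stable ideal $I$.

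For any invariant $M\neq0$, the ideal $I_M$ is stable and proper, hence zero. Thus $M^m\cong A^r$. Taking homomorphisms into the one-dimensional module given by $\varepsilon$ shows that $m$ divides $r$. By Krull–Schmidt, $M\cong A^{r/m}$. In particular $A^*\cong A$, so $A$ is Frobenius. ∎

### Application to $K$

Let $K$ and $\pi$ be as in Theorem 1, and put $\rho=(\mathrm{id}\otimes\pi)\Delta|_K$. Extending scalars along $\pi$ in Lemma 4 shows that $(K,\rho)$ is a Galois pair. Let $I_\pi$ be the sum of all stable ideals contained in $K^+$, and put
$$\bar K=K/I_\pi .$$
By Lemma 5(4) and the maximality of $I_\pi$, Proposition 6 applies to $\bar K$. Since $\pi_{n+1}=(\pi_n\otimes\mathrm{id})\rho$ on $K$, induction gives
$$\pi_n(I_\pi)=0\qquad(n\ge0).\tag{8}$$
If $\pi$ is injective on $K$, then $\bar K=K$. This proves Theorem 1(1).

If $\dim H<\infty$, take $R=H$ and $\pi=\mathrm{id}$. Then $\gamma^H$ shows that the $K$-module $H$ is invariant. Hence
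$$\dim H<\infty\ \Longrightarrow\ H\text{ is free over }K.\tag{9}$$

## 4. Tensor powers are asymptotically free

The next estimate is related to the projectivity defect of [EO, §2], and to the study of the non-projective part of tensor powers of group representations [BS]. It needs no tensor product on $A$-modules, and it controls freeness as well as projectivity.

**Proposition 7.** *Let $R$ be finite-dimensional, and let $(A,\rho)$ be a Galois pair whose only stable ideals are $0$ and $A$. Define an endofunctor of finite-dimensional $A$-modules by $T(M)=M\oplus G(M)$. Put*
$$d=1+\dim R,\qquad\ell=\dim A,\qquad D=d^{\ell},\qquad c=1-\frac1{\ell D^2}.$$
*Then for all $M$ and all $j\geq0$,*
$$\delta(T^{j\ell}M)\le c^jD^j\,\delta(M).$$

*Proof.* We have $T\cong B\otimes_A-$ for the bimodule $B=T(A)=A\oplus G(A)$. As a left module, $B$ is free of rank $d$. The right adjoint $T'(N)=\operatorname{Hom}_A(B,N)$ therefore multiplies dimensions by $d$, as does $T$. Also, $N$ is a direct summand of $T'(N)$.

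*Step 1: $T'^{\,\ell}(N)$ is faithful for every $N\neq0$.* We have $\operatorname{Ann}T'(N)\subset\operatorname{Ann}N$. Suppose that both equal $I$. Then every homomorphism $B\to N$ kills $BI=I\oplus G(I)$. Since $B$ is free, the common kernel of these homomorphisms is $IB$. So $G(I)\subset I\,G(A)$. By Lemma 5(2), $I$ is a proper stable ideal, and hence $I=0$.

Thus the annihilators of $N,T'N,T'^2N,\dots$ decrease strictly until they vanish. This takes at most $\ell$ steps.

*Step 2: the estimate.* Let $E$ be simple of dimension $s\leq\ell$. Then $N=T'^{\,\ell}(E)$ is faithful of dimension $Ds$. Choose a sequence (6) for $M$, and let $e$ be the rank of the restriction map
$$\operatorname{Hom}_A(A^r,N)\to\operatorname{Hom}_A(\Omega,N).$$
Since $N$ is faithful, homomorphisms $A^r\to N$ separate points. Hence $\Omega$ embeds in $N^e$, and $e\ge m\ell\delta(M)/(Ds)$. On the other hand,
$$m\dim\operatorname{Hom}_A(M,N)=rDs-e.$$
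By adjunction,
$$\frac{\dim\operatorname{Hom}_A(T^\ell M,E)}{s}\le D\,g(M)-\frac{\ell\,\delta(M)}{Ds^2}\le D\,g(M)-\frac{\delta(M)}{D\ell}.$$
Take the maximum over $E$ and subtract $\dim(T^\ell M)/\ell=D\dim M/\ell$. This gives $\delta(T^\ell M)\le cD\,\delta(M)$. Now iterate. ∎

## 5. A criterion for freeness

For ordinary Hopf algebras, results of the kind in this section go back to [Do, NR, Sn, Ng]. The proofs below do not use finite-dimensional subcoalgebras.

**Lemma 8.** *If $H$ is infinite-dimensional and $0\neq a\in H$, then $\dim aH=\dim H$.*

*Proof.* Lemma 4 for $H^{\mathrm{cop}}$ gives an element $p'$ with $H\otimes H=\Delta(H)p'(H\otimes1)$. Choose a finite-dimensional subspace $U$ with $\Delta(a)p_H\in U\otimes H$. Let $Z$ be the smallest subspace with $\Delta(aH)p'\subset H\otimes Z$. Then $\gamma^H(a\otimes H)$ lies in $U\otimes H$, and also in
$$\Delta(a)(H\otimes H)=\Delta(aH)p'(H\otimes1)\subset H\otimes Z.$$
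So $H$ embeds linearly in $U\otimes Z$, and $\dim Z=\dim H$. Each basis vector of $aH$ contributes only finitely many dimensions to $Z$. Hence $\dim aH=\dim H$. ∎

Let $K$ be finite-dimensional and self-injective. Every simple right module embeds in $K$, so we can fix $0\ne t\in K$ with $ta=\varepsilon(a)t$ for all $a\in K$. The right annihilator of $t$ is $K^+$. Therefore
$$\{y\in P:ty=0\}=K^+P\qquad\text{for every flat $K$-module }P.\tag{10}$$

**Proposition 9.** *Let $K\subset H$ be finite-dimensional, self-injective, and of type I or II. The following are equivalent.*

1. *$H$ is a free left $K$-module.*
2. *$H$ is a flat left $K$-module.*
3. *If $h\in H$ and $th=0$, then $\varepsilon(h)=0$.*

*Proof.* Clearly (1) implies (2), and (2) implies (3) by (10).

Assume (3). There is then a linear form $\lambda$ on $H$ with $\lambda(th)=\varepsilon(h)$ for all $h$. Define
$$f:H\to K^*,\quad f(h)(a)=\lambda(ah),\qquad\qquad \mathrm{ev}_t:K^*\to k,\quad \xi\mapsto\xi(t).$$
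Both maps are $K$-linear, and $\mathrm{ev}_t\circ f=\varepsilon$. So the composite of $K$-linear maps
$$H\xrightarrow{(f\otimes\mathrm{id})\Delta}K^*\otimes H\xrightarrow{\mathrm{ev}_t\otimes\mathrm{id}}H$$
is the identity. The module $K^*$ is projective because $K$ is self-injective, and $K\otimes H$ is free by (5). Hence $K^*\otimes H$ is projective, and so is $H$.

By (9), we may assume that $H$ is infinite-dimensional. Write $H\cong\bigoplus_iP_i^{(\kappa_i)}$, where the $P_i$ are the finitely many indecomposable projective $K$-modules, up to isomorphism. As $K$ is self-injective, a finite-dimensional faithful module has every $P_i$ as a direct summand. So for each $i$ some $0\neq a_i\in K$ annihilates all $P_j$ with $j\ne i$. Then $a_iH\cong(a_iP_i)^{(\kappa_i)}$ as vector spaces, and Lemma 8 gives $\kappa_i=\dim H$. Thus $H\cong K^{(\dim H)}$. ∎

## 6. Proofs of Theorem 1(2) and Corollary 2

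Assume that $K$ is self-injective and that $\pi_n(\operatorname{soc}K)\neq0$ for some $n$. We use $G$, $I_\pi$ and $\bar K$ from Section 3.

**Lemma 10.** *$\bar K$ is a projective left $K$-module.*

*Proof.* By (8), some minimal left ideal of $K$ is not contained in $I_\pi$. Let $P\subset K$ be its injective hull. Then $P$ is projective and $P\cap I_\pi=0$, so $I_\pi P=0$.

Let $Q\ne0$ be the direct sum of one copy of each indecomposable projective $K$-module killed by $I_\pi$. The $K$-module $G(Q)$ is projective, since $G(K)$ is free. It is killed by $I_\pi$, since $I_\pi$ is stable. So $G(Q)$ is a direct sum of summands of $Q$, and is killed by $\operatorname{Ann}Q$. This means that
$$\rho(\operatorname{Ann}Q)\subset\operatorname{Ann}_{K\otimes R}(Q\otimes R)=(\operatorname{Ann}Q)\otimes R.$$
Thus $\operatorname{Ann}Q$ is a proper stable ideal containing $I_\pi$. By Proposition 6 it equals $I_\pi$. Hence $\bar K$ embeds in a finite direct power of $Q$. The embedding splits because $\bar K$ is Frobenius. ∎

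By Proposition 9, it remains to derive a contradiction from the existence of $h\in H$ with
$$th=0,\qquad\varepsilon(h)=1.$$

### Case (a)

Choose a finite-dimensional $K$-submodule $M\subset H$ with
$$\Delta(h)p_H\in M\otimes H.$$
This one module $M$ will serve for all tensor powers. Put $\bar M=M/I_\pi M$.

Let $V$ be the $H$-module $k\oplus R$, of dimension $d$. Define $X_0=k$ and $X_{n+1}=X_n\otimes V$. For every $K$-module $N$ we have $N\otimes V=N\oplus G(N)$. By (3) and Lemma 5(2),
$$Y_n:=(M\otimes X_n)/I_\pi(M\otimes X_n)\cong T^n(\bar M),$$
where $T$ is the functor of Proposition 7 for $A=\bar K$.

Fix $n$ and write $X=X_n$. Using the bijection $\gamma_X^H$ of $H\otimes X$ from (5), define linear maps
$$u:X\to M\otimes X,\qquad u(x)=\gamma^H_X(h\otimes x)=\Delta(h)p_H(1\otimes x),$$
$$v:M\otimes X\to X,\qquad v=(\varepsilon\otimes\mathrm{id})\,(\gamma^H_X)^{-1}\big|_{M\otimes X}.$$
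Since $\gamma_X^H$ takes the action on the first factor to the diagonal action,
$$t\,u(x)=0,\qquad v\big(K^+(M\otimes X)\big)=0,\qquad vu=\mathrm{id}_X.$$
Since $I_\pi\subset K^+$, we obtain maps $\bar u:X\to Y_n$ and $\bar v:Y_n\to X$ with the same three properties.

Choose a sequence (6) for $Y_n$:
$$0\to\Omega\to\bar K^r\to Y_n^m\to0.$$
Let $\tilde u:X^m\to\bar K^r$ be a linear lift of $\bar u^{\oplus m}$. Then $x\mapsto t\,\tilde u(x)$ is a linear map $X^m\to\Omega$.

This map is injective. Indeed, if $t\,\tilde u(x)=0$, then $\tilde u(x)\in K^+\bar K^r$ by Lemma 10 and (10). So $\bar u^{\oplus m}(x)\in K^+Y_n^m$, and applying $\bar v^{\oplus m}$ gives $x=0$.

With $\ell=\dim\bar K$, it follows that $md^n\le\dim\Omega=m\ell\,\delta(Y_n)$. That is,
$$d^n\le\ell\,\delta(T^n\bar M)\qquad\text{for all }n.$$
Take $n=j\ell$. Proposition 7 gives $1\le\ell\,c^j\,\delta(\bar M)$ for all $j$. This is impossible, since $0<c<1$.

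### Case (b)

We show that $h$ lies in an invariant $K$-submodule $W\subset H$.

Write $\Delta(h)=\sum u_i\otimes v_i$ with the $v_i$ linearly independent, and let $U$ be the span of the $u_i$. Then $h\in U$ by the counit axiom. Moreover,
$$\sum\Delta(u_i)\otimes v_i=\phi^{-1}\Big(\sum u_i\otimes\Delta(v_i)\Big)\phi\in LUL\otimes H\otimes H,$$
so $\Delta(U)\subset LUL\otimes H$. Thus $W=KLUL$ is a finite-dimensional $K$-submodule containing $h$, with $WL\subset W$ and $\Delta(W)\subset W\otimes H$.

By (4), $p_H\in L\otimes H$. So the bimodule isomorphism $\gamma^H_R:J(H)\to G(H)$ maps $J(W)$ into $G(W)$. Both $\gamma^H_R(J(W))$ and $G(W)$ are free $R$-direct summands of $G(H)$ of rank $\dim W$. By (SF) they are equal, and $W$ is invariant.

By Lemma 5(3) and Proposition 6, $W/I_\pi W$ is free over $\bar K$. By Lemma 10 it is projective over $K$. Since $th=0$ and $I_\pi\subset K^+$, equation (10) gives $h\in K^+W$. This contradicts $\varepsilon(h)=1$.

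### Case (c)

Put $f=(\varepsilon\otimes\mathrm{id}\otimes\mathrm{id})(\Phi)$. Applying $\varepsilon$ to the first leg of (1) and (2) gives
$$\Delta(a)f=f\Delta(a)\quad(a\in K),\qquad \phi\,(\Delta\otimes\mathrm{id})(f)\,(f\otimes1)=(\mathrm{id}\otimes\Delta)(f)\,\Phi.$$
Twist $H$ by $F=f^{-1}$. Then $\Delta_F=\Delta$ on $K$, and $\phi_F=(1\otimes F)\Phi$ is a unit of $K\otimes H\otimes H$.

The construction in case (b), applied to $H_F$ with $L=K$, gives an invariant submodule $W\ni h$. Invariance depends only on $\pi$ and $\Delta|_K$, which the twist does not change. We conclude as in case (b). This proves Theorem 1. ∎

*Proof of Corollary 2.* For (1), choose a finite-dimensional quotient $R$ of $H$ in which $K$ embeds, and use case (a). For (2), take $\pi=\mathrm{id}$ and use case (c). For (3), take $\pi=\varepsilon$, note that $\operatorname{soc}K=K$, and use case (a).

For (4), suppose that $\Delta_K(a)=F\Delta(a)F^{-1}$ for $a\in K$. The units $y=(\varepsilon\otimes\mathrm{id})F$ and $z=(\mathrm{id}\otimes\varepsilon)F$ commute with $K$. Replacing $F$ by $(\varepsilon\otimes\varepsilon)(F)\,(z^{-1}\otimes y^{-1})F$, we may assume that $y=z=1$. Then $K$ is of type I in $H_F$, and (1) applies. ∎

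## 7. Optimality

The proof of Theorem 3 uses the following construction of Skryabin [Sk2, proof of Theorem 0.1, Proposition 2.4 and Lemma 1.2]. It is not needed for Theorem 1 or Corollary 2.

Let $K$ be a finite-dimensional Hopf algebra. Let $V$ be a finite-dimensional nonprojective left $K$-module that has $K$ as a direct summand. Give the matrix coalgebra $C=(\operatorname{End}_kV)^*=V^*\otimes V$ the right $K$-action
$$(\xi\otimes v)a=\xi(a_1\cdot{-})\otimes S(a_2)\cdot v.$$
Then there is a Hopf algebra $H$ with bijective antipode, containing $K$ as a Hopf subalgebra, such that:

* $H$ is neither left nor right flat over $K$;
* a homomorphism $\psi:K\to K'$ of finite-dimensional Hopf algebras extends to $H$ whenever there is a coalgebra map $f:C\to K'$ with $f(xa)=f(x)\psi(a)$ for all $x\in C$ and $a\in K$.

In the notation of [Sk2], $H$ is obtained from $H(C,K)$ by universally making its antipode bijective.

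*Proof of Theorem 3.* Since $t\in\operatorname{soc}K$, Theorem 1(2c) shows that (1) implies (2). Clearly (2) implies (3).

Suppose that (1) fails, so that $t\in N:=\bigcap_n\ker\sigma_n$. Since $\sigma_{m+n}=(\sigma_m\otimes\sigma_n)\Delta$ and $\sigma_0=\varepsilon$, the ideal $N$ is a bi-ideal. It is a Hopf ideal because $K$ is finite-dimensional. Let $\psi:K\to K'=K/N$ be the quotient map. Then $\sigma$ factors through $\psi$.

The right $K$-module $K'$ is not projective. Otherwise $\psi$ would split, and a nonzero right integral of $K'$ would lift to a right integral of $K$. That lift would be a multiple of $t$, contradicting $\psi(t)=0$.

Let $V=K\oplus K'$, with its natural right $K$-action and right $K'$-coaction $v\mapsto v_0\otimes v_1$. These satisfy
$$(va)_0\otimes(va)_1=v_0a_1\otimes v_1\psi(a_2).$$
Make $V$ a left module by $a\cdot v=vS^{-1}(a)$. It is nonprojective and has $K$ as a direct summand. The coefficient map $f:C\to K'$, $f(\xi\otimes v)=\xi(v_0)v_1$, is a coalgebra map, and
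$$f\big((\xi\otimes v)a\big)=\xi\big(v_0a_2S^{-1}(a_1)\big)\,v_1\psi(a_3)=f(\xi\otimes v)\,\psi(a).$$
So $\psi$, and hence $\sigma$, extends to Skryabin's Hopf algebra $H$, which is not flat over $K$. Thus (3) fails. ∎

**Example 11 (failure of local finiteness).** Let $\operatorname{char}k\ne2$, and let $H$ be the group algebra of $\langle z,s\mid s^2=1,\ szs=z^{-1}\rangle$. It is residually finite-dimensional. Put
$$e=\tfrac12(1-s),\qquad F=1\otimes(1-e)+z\otimes e.$$
Let $\chi$ be the character with $\chi(z)=1$ and $\chi(s)=-1$. For every group element $w$,
$$(\mathrm{id}\otimes\chi)\Delta_F(w)=\chi(w)\,zwz^{-1}.$$
So every subspace $W\ni s$ with $\Delta_F(W)\subset W\otimes H$ contains $z^{2n}s$ for all $n\geq0$. Thus $H_F$ is not a union of finite-dimensional right coideals.

**Example 12 (an associator for $K$ is needed).** Let $H=\mathbb CS_3=\mathbb C\times\mathbb C\times M_2(\mathbb C)$, and let $K\cong\mathbb C^4$ be the diagonal subalgebra. In each matrix block of $H\otimes H$, the commutative semisimple algebra $\Delta(K)$ can be diagonalized. It is already diagonal in the blocks where one factor is the trivial representation. So there is a twist $F$ with $\Delta_F(K)\subset K\otimes K$.

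Then $K$ is a semisimple subalgebra and a subcoalgebra of $H_F$. But $H_F$ is not free over $K$, since $4\nmid6$. So "type I or II" cannot be weakened to the condition $\Delta(K)\subset K\otimes K$.

## References

[BS] D. Benson, P. Symonds, *The non-projective part of the tensor powers of a module*, J. London Math. Soc. 101 (2020), 828–856.

[CSZ] K. Coulembier, M. Stroiński, T. Zorman, *Simple algebras and exact module categories*, arXiv:2501.06629.

[Do] Y. Doi, *On the structure of relative Hopf modules*, Comm. Algebra 11 (1983), 243–255.

[Dr] V. G. Drinfeld, *Quasi-Hopf algebras*, Leningrad Math. J. 1 (1990), 1419–1457.

[EO] P. Etingof, V. Ostrik, *Finite tensor categories*, Moscow Math. J. 4 (2004), 627–654.

[He] H. Henker, *Freeness of quasi-Hopf algebras over right coideal subalgebras*, Comm. Algebra 38 (2010); and *Module categories over quasi-Hopf algebras and weak Hopf algebras and the projectivity of Hopf modules*, dissertation, LMU München, 2011.

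[HN] F. Hausser, F. Nill, *Diagonal crossed products by duals of quasi-quantum groups*, Rev. Math. Phys. 11 (1999), 553–629.

[Ng] S.-H. Ng, *On the projectivity of module coalgebras*, Proc. Amer. Math. Soc. 126 (1998), 3191–3198.

[NR] W. D. Nichols, M. B. Richmond, *Freeness of infinite dimensional Hopf algebras*, Comm. Algebra 20 (1992), 1489–1492.

[NZ] W. D. Nichols, M. B. Zoeller, *A Hopf algebra freeness theorem*, Amer. J. Math. 111 (1989), 381–385.

[Sc] P. Schauenburg, *A quasi-Hopf algebra freeness theorem*, Proc. Amer. Math. Soc. 132 (2004), 965–972; arXiv:math/0204141.

[Sk1] S. Skryabin, *Projectivity and freeness over comodule algebras*, Trans. Amer. Math. Soc. 359 (2007), 2597–2623.

[Sk2] S. Skryabin, *Failure of flatness over finite-dimensional Hopf subalgebras*, arXiv:2506.16292.

[Sn] H.-J. Schneider, *Some remarks on exact sequences of quantum groups*, Comm. Algebra 21 (1993), 3337–3357.
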